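\documentclass[11pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\title{Noncrossing Longest Paths and Cycles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replacing two opposite sides of a convex quadrilateral by its diagonals increases their total length, so long geometric graphs tend to have crossings. Nevertheless, Aloupis et al.\ (Graphs and Combinatorics, 2025) proved that there are planar point sets of every size whose longest spanning path is unique and noncrossing, and likewise for spanning cycles. Their proof chooses the coordinates recursively and treats even paths, odd paths, even cycles, and odd cycles separately.

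We give a short, self-contained proof of both theorems that does not depend on parity. For paths, the points $((-4)^i,4^{-i})$, $1\le i<n$, together with the origin, have the required property. For cycles, it suffices to add two distant points to such a set.
\end{abstract}

\section{Introduction}

A shortest tour through points in general position in the plane is a simple polygon, because a crossing can always be removed by an exchange that shortens the tour. For longest tours, the subject of the MaxTSP problem~\cite{Barvinok2003}, the same exchange works in favor of crossings. This conflict between length and planarity underlies the study of long noncrossing matchings, paths, and cycles~\cite{Alon1995,Dumitrescu2010}.

\'Alvarez-Rebollar, Cravioto-Lagos, Mar\'{\i}n, Sol\'e-Pi, and Urrutia~\cite{Rebollar2024} showed that a longest perfect matching can nonetheless be free of crossings. They raised the corresponding question for paths and cycles, and conjectured a positive answer for cycles.

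\begin{question}[\cite{Rebollar2024}]\label{question}
If a planar point set is large enough, does its longest spanning path always cross itself? Does its longest spanning cycle?
\end{question}

Aloupis, Biniaz, Bose, De Carufel, Eppstein, Maheshwari, Odak, Smid, T\'oth, and Valtr~\cite{Aloupis2025} answered both parts in the negative; theirs is the only proof we know of. They first characterize longest paths and cycles on a line, in four lemmas. They then lift collinear points to recursively chosen heights, so that the longest path on an even number of points becomes a zigzag, and they reduce odd paths to even ones. Cycles take two further constructions. The even one consists of two nearly coincident zigzags that must be forced simultaneously. The odd one, which is given in outline, compresses about half of the points into a tiny cluster.

\subsection{Our Contributions}

We reprove the two theorems of~\cite{Aloupis2025}, including uniqueness, for all $n\ge1$ in the case of paths and all $n\ge3$ in the case of cycles. The main simplification is that the cycle theorem becomes a consequence of the path construction. Two far-away points on a slanted line close the zigzag into a simple polygon, and they force every longest cycle to contain a longest path. The zigzag itself is given by a formula and is verified by summing one geometric series. It ends at the origin, which may follow a point on either side, so parity plays no role. We need neither a characterization of optimal solutions on a line nor a recursive choice of coordinates.

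Several ingredients come from earlier work. The zigzag with rapidly decreasing heights, in which the highest remaining point prefers the nearest point on the opposite side, is due to Aloupis et al.~\cite{Aloupis2025}. Their odd cycle also closes up a zigzag, through one extra point and with the help of the cluster, and they remark that this suggests another construction for even cycles. Subtracting vertex weights from edge lengths is a standard device for tours~\cite{HeldKarp1970}, as is comparing a long tour or matching with the distances to a median~\cite{Barvinok2003,Fekete2002}.

Section~\ref{sec:points} defines the points and proves the only lemma. Sections~\ref{sec:paths} and~\ref{sec:cycles} prove the theorems for paths and cycles. The remaining sections are supplements: Section~\ref{sec:matchings} treats matchings, and Section~\ref{sec:properties} shows that integer coordinates with $O(n)$ bits suffice and recovers the results of~\cite{Aloupis2025} on prescribed $x$-coordinates.

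\subsection{Preliminaries}

Edges are straight-line segments. We write $|pq|$ for the Euclidean length of an edge $pq$, and $|G|$ for the total length of a graph $G$. A graph is \emph{noncrossing} if its edges meet only at common endpoints. A path is \emph{$y$-monotone} if the $y$-coordinates of its vertices strictly decrease along it; such a path is noncrossing.

Suppose that each point $p$ has a weight $r(p)$. The \emph{gain} of an edge is
\[
g(pq)=|pq|-r(p)-r(q),
\]
and the gain $g(G)$ of a graph is the sum of the gains of its edges. Thus
\begin{equation}\label{eq:length}
|G|=\sum_{p}\deg_G(p)\,r(p)+g(G).
\end{equation}
Except for the two points added in Section~\ref{sec:cycles}, \emph{the weight of a point is its distance from the $y$-axis}. For such weights, consider an edge $pq$ with $s=r(p)+r(q)>0$ whose endpoints differ in height by $h\ge 0$. Then $|pq|\le\sqrt{s^2+h^2}$, with equality if and only if $pq$ meets the $y$-axis (possibly at an endpoint). Since $\sqrt{s^2+h^2}-s=h^2/(s+\sqrt{s^2+h^2})$, we obtain
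\begin{equation}\label{eq:gain}
g(pq)\le\frac{h^2}{2s}\quad\text{always,}\qquad\text{and}\qquad
g(pq)\ge\frac{h^2}{2s+h}\ge0\quad\text{if $pq$ meets the $y$-axis.}
\end{equation}

\section{Points Near the Real Line}
\label{sec:points}

For $k\ge1$, let $P_k=\{p_1,\dots,p_k,t\}$, where
\[
p_i=\big((-4)^i,\;4^{-i}\big)\qquad\text{and}\qquad t=(0,0).
\]
The weights are $r(p_i)=4^i$ and $r(t)=0$. Let $Z$ be the zigzag path $p_1,p_2,\dots,p_k,t$; see Figure~\ref{fig}. It is $y$-monotone, and hence noncrossing. Each of its edges meets the $y$-axis and therefore has nonnegative gain.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray,dotted] (-3,0)--(6.5,0);
\draw[gray,dotted] (0,-1.6)--(0,3.2);
\coordinate (p1) at (-0.6,2.0);
\coordinate (p2) at (1.2,1.3);
\coordinate (p3) at (-2.2,0.8);
\coordinate (p4) at (3.2,0.4);
\coordinate (t) at (0,0);
\coordinate (u) at (6.3,3.2);
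\coordinate (v) at (2.7,-1.6);
\draw[very thick] (p1)--(p2)--(p3)--(p4)--(t);
\draw[thick,dashed] (t)--(v)--(u)--(p1);
\foreach \a in {p1,p2,p3,p4,t,u,v} {\fill (\a) circle (2pt);}
\node[left] at (p1) {$p_1$};
\node[right] at (p2) {$p_2$};
\node[left] at (p3) {$p_3$};
\node[above] at (p4) {$p_4$};
\node[below left] at (t) {$t$};
\node[right] at (u) {$u$};
\node[right] at (v) {$v$};
\node[right] at (5.1,1.4) {$\ell$};
\end{tikzpicture}
\caption{A schematic drawing for $k=4$. The solid edges form the longest path $Z$ on $P_k$. The dashed edges extend it to the longest cycle on $P_k\cup\{u,v\}$.}
\label{fig}
\end{figure}

The next lemma says that skipping $p_{i+1}$ after $p_i$ costs more than all edges below $p_i$ can gain.

\begin{lemma}\label{lem}
The following hold for $P_k$.
\begin{itemize}
\item[$(i)$] Let $0\le i\le k$, and let $G$ be a graph of maximum degree at most $2$ on $P_k\setminus\{p_1,\dots,p_i\}$. Then $g(G)\le 64^{-i}/63$.
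\item[$(ii)$] If $i\ge1$ and $i+2\le j\le k$, then $g(p_ip_{i+1})-g(p_ip_j)>64^{-i}/63$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The upper endpoint of an edge of $G$ is a point $p_j$ with $j>i$. This edge has $s\ge4^j$ and $h\le4^{-j}$, so its gain is at most $64^{-j}/2$ by~\eqref{eq:gain}. Each $p_j$ is the upper endpoint of at most two edges. Hence $g(G)\le\sum_{j>i}64^{-j}=64^{-i}/63$.

(ii) The edge $p_ip_{i+1}$ meets the $y$-axis and has $s=5\cdot4^i$ and $h=\frac34\cdot4^{-i}$, so $2s+h<11\cdot4^i$. The edge $p_ip_j$ has $s\ge17\cdot4^i$ and $h\le4^{-i}$. By~\eqref{eq:gain},
\[
64^i\big(g(p_ip_{i+1})-g(p_ip_j)\big)\ge\frac{9}{16\cdot 11}-\frac1{34}>\frac1{20}-\frac1{34}>\frac1{63}.\qedhere
\]
\end{proof}

\section{Noncrossing Longest Paths}
\label{sec:paths}

\begin{theorem}\label{thm:path}
For each $n\ge1$, some set of $n$ points in the plane has exactly one longest spanning path, and this path is noncrossing. For $n\ge2$, one such set is $P_{n-1}$, and its longest spanning path is $Z$.
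\end{theorem}

\begin{proof}
The case $n=1$ is trivial. Let $k=n-1\ge1$ and $S=2\sum_{p\in P_k}r(p)$. By~\eqref{eq:length}, a spanning path $H$ of $P_k$ with endpoints $a$ and $b$ has length
\[
|H|=S-r(a)-r(b)+g(H).
\]
In particular, $|Z|\ge S-4$. If $H$ has an endpoint other than $p_1$ and $t$, then Lemma~\ref{lem}(i) with $i=0$ gives $|H|\le S-16+\frac1{63}<|Z|$.

Now let $H\neq Z$ run from $p_1$ to $t$, and let $p_1,\dots,p_i$ be the longest initial part that it shares with $Z$. Then $i<k$. The next vertex of $H$ is not $t$, because $p_{i+1}$ has yet to be visited, so it is a point $p_j$ with $j\ge i+2$. Let $G$ be the part of $H$ from $p_j$ to $t$. The two paths have the same endpoints, and the edges of $Z$ after $p_{i+1}$ have nonnegative gain. Therefore the two parts of Lemma~\ref{lem} give
\[
|Z|-|H|=g(Z)-g(H)\ge g(p_ip_{i+1})-g(p_ip_j)-g(G)>0.\qedhere
\]
\end{proof}

\section{Noncrossing Longest Cycles}
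\label{sec:cycles}

\begin{theorem}\label{thm:cycle}
For each $n\ge3$, some set of $n$ points in the plane has exactly one longest spanning cycle, and this cycle is noncrossing.
\end{theorem}

\paragraph{Overview.}
We add a point $u$ far above $P_k$ and a point $v$ far below it, on a line that passes beside $P_k$. An edge from $u$ or $v$ to $p_i$ loses a constant fraction of the weight $4^i$, so a longest cycle attaches these points only to $t$ and $p_1$. We slant the line so that $u$ leans away from $p_1$. Then $u$ takes $p_1$ and $v$ takes $t$, which is the noncrossing choice.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
For $n=3$, take the vertices of a triangle. Otherwise let $k=n-3\ge1$. Let $f(x,y)=\frac35x+\frac45y$ be the coordinate along the unit vector $(\frac35,\frac45)$, and fix a line $\ell$ parallel to this vector that has all of $P_k$ strictly on one side. Let $u$ and $v$ be the points of $\ell$ with $f(u)=R$ and $f(v)=-R$. We show that, for large $R$, the cycle
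\[
C^*=u,p_1,p_2,\dots,p_k,t,v,u
\]
is noncrossing and is the unique longest spanning cycle of $P_k\cup\{u,v\}$.

For large $R$, the point $u$ is higher than $p_1$ and the point $v$ is lower than $t$. Then the path $u,p_1,\dots,p_k,t,v$ is $y$-monotone. It meets $\ell$ only at $u$ and $v$, so $C^*$ is noncrossing.

Give the new points the weights $r(u)=r(v)=R$, so that $g(uv)=0$. By~\eqref{eq:length}, a spanning cycle is longest if and only if it has maximum gain. If $p\in P_k$ is at distance $\delta$ from $\ell$, then $|up|=\sqrt{(R-f(p))^2+\delta^2}$ and $|vp|=\sqrt{(R+f(p))^2+\delta^2}$. Hence, as $R\to\infty$,
\[
g(up)\to-r(p)-f(p)\qquad\text{and}\qquad g(vp)\to-r(p)+f(p).
\]
We have $f(t)=0$ and $f(p_1)=-\frac{11}5$, and $r(p_i)-|f(p_i)|\ge\frac25\cdot4^i-\frac45\cdot4^{-i}>6$ for $i\ge2$. So the limits are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 & p=t & p=p_1 & p=p_i,\ i\ge2\\ \hline
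\lim g(up) & 0 & -9/5 & <-6\\
\lim g(vp) & 0 & <-6 & <-6
\end{array}
\]
Call an edge \emph{bad} if its entry is less than $-6$. No entry is positive, and by Lemma~\ref{lem}(i) the edges of a cycle that have both ends in $P_k$ gain at most $\frac1{63}$ in total. Thus a spanning cycle with a bad edge has limiting gain less than $-6+\frac1{63}$, whereas $C^*$ has limiting gain $g(Z)-\frac95\ge-\frac95$. There are finitely many cycles, so for large $R$ a longest cycle $C$ has no bad edge.

The only edges at $v$ that are not bad are $vu$ and $vt$, so $C$ contains both. The second edge of $C$ at $u$ is not $ut$, which would close a triangle although $n\ge4$. Hence it is $up_1$. The rest of $C$ is a spanning path of $P_k$. This path is at least as long as $Z$ because $|C|\ge|C^*|$, so it equals $Z$ by Theorem~\ref{thm:path}. Therefore $C=C^*$.
\end{proof}

\section{Noncrossing Longest Matchings}
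\label{sec:matchings}

Noncrossing longest perfect matchings are constructed in~\cite{Rebollar2024} and in~\cite{Aloupis2025}, where the first construction is traced back to Villanger. Our points give another example.

\begin{proposition}
For even $k\ge2$, the noncrossing matching $M=\{p_1p_2,p_3p_4,\dots,p_{k-1}p_k\}$ is the unique longest perfect matching of $\{p_1,\dots,p_k\}$.
\end{proposition}

\begin{proof}
Let $M'$ be another perfect matching, and let $p_ip_{i+1}$ be the first edge of $M$ that it omits. Then $M'$ consists of the earlier edges of $M$, an edge $p_ip_j$ with $j\ge i+2$, and a matching $G$ that avoids $p_1,\dots,p_i$. The edges of $M$ have nonnegative gain, so~\eqref{eq:length} and Lemma~\ref{lem} give $|M|-|M'|\ge g(p_ip_{i+1})-g(p_ip_j)-g(G)>0$.
\end{proof}

\section{Some Properties of the Construction}
\label{sec:properties}

We end with two refinements, neither of which is used above. The first makes $u$ and $v$ explicit.

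\begin{proposition}
The point sets in Theorems~\ref{thm:path} and~\ref{thm:cycle} can be chosen to have integer coordinates with $O(n)$ bits.
\end{proposition}

\begin{proof}
Let $N=4^k$. In the proof of Theorem~\ref{thm:cycle}, take $\ell$ through $(4N,-3N)$ and $R=50N^2$, so that $u$ and $v$ are the points $(4N,-3N)\pm(30N^2,40N^2)$. Then $u$ is higher than $p_1$ and $v$ is lower than $t$. The line $\ell$ is at distance $5N$ from the origin, and $P_k$ lies within distance $2N$ of the origin. So $P_k$ is on one side of $\ell$, and each $p\in P_k$ has $\delta\le7N$ and $|f(p)|\le2N$. Consequently, $g(up)$ and $g(vp)$ exceed their limits by amounts between $0$ and $(7N)^2/(2(R-2N))<\frac12$. A cycle has at most four such edges, so a cycle with a bad edge has gain less than $-6+\frac1{63}+2<-\frac95\le g(C^*)$. Thus this $R$ is large enough. Scaling $P_k$, or $P_k\cup\{u,v\}$, by $N$ gives integer coordinates of absolute value $O(N^3)$.
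\end{proof}

For paths, Aloupis et al.~\cite[Section~3]{Aloupis2025} also show that the $x$-coordinates may be prescribed. The argument of Theorem~\ref{thm:path} gives this as well, with heights $\varepsilon^i$ in place of $4^{-i}$.

\begin{proposition}
Let $X$ be a set of $n\ge2$ real numbers. If $n$ is odd, assume that the median of $X$ has a unique nearest neighbor in $X$. Then $X$ is the $x$-projection of a set of $n$ points whose longest spanning path is unique, is noncrossing, and projects to a longest spanning path of $X$.
\end{proposition}

\begin{proof}
Translate $X$ so that its median is $0$; for even $n$, the median is the midpoint of the two middle elements. Let $x_1$ and $x_n$ be the two elements of smallest absolute value, with $x_n=0$ if $n$ is odd. Number the others so that $x_1,\dots,x_{n-1}$ alternate in sign and those of each sign increase in absolute value. Let $q_i=(x_i,\varepsilon^i)$, and let $Q$ be the path $q_1,\dots,q_n$. All its edges meet the $y$-axis, and it is $y$-monotone for $0<\varepsilon<1$.

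For $\varepsilon=0$, an edge has gain $0$ if it meets the $y$-axis and negative gain otherwise. By~\eqref{eq:length}, the longest spanning paths are then exactly those from $q_1$ to $q_n$ whose edges all meet the $y$-axis, and $Q$ is one of them. By continuity, for small $\varepsilon>0$ it suffices to compare $Q$ with each other path $H$ of this kind. Let $q_iq_j$ be the edge along which $H$ first leaves $Q$. Then $i+1<j<n$ and $x_j$ has the sign of $x_{i+1}$, so $|x_j|>|x_{i+1}|$. By~\eqref{eq:gain}, the later edges of both paths have gain $O(\varepsilon^{2i+2})$, and
\[
\lim_{\varepsilon\to0^+}\frac{|Q|-|H|}{\varepsilon^{2i}}=\frac1{2(|x_i|+|x_{i+1}|)}-\frac1{2(|x_i|+|x_j|)}>0.
\]
Hence $Q$ is the unique longest spanning path for all sufficiently small $\varepsilon>0$.
\end{proof}

\end{document}
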